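# Two-loop approach to polaron response: the mobility beyond Langreth and Kadanoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low temperature mobility of the Fröhlich polaron is calculated one order in the coupling constant $\alpha$ beyond the result of Langreth and Kadanoff. The polaron is treated as a particle in a dilute gas of thermal phonons, and the resonant polaron–phonon amplitude is evaluated to two loops in terms of dilogarithms. The relaxation rate of a slow polaron is renormalized by a factor $1-0.03800\,\alpha^2$, and the mobility is Kadanoff's value times $1-\alpha/6+0.04215\,\alpha^2$. The temperature corrections of the same order are included. The factor of three reported by Sels and Brosens is traced to an omitted emission step.

## I. Introduction

The mobility of the Fröhlich polaron [1] has long served as a test for transport theories; Ref. [2] reviews the subject. At weak coupling and low temperature the Boltzmann equation [3,4] gives

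$$
\mu_K=\frac{e}{2\alpha m\omega_{LO}\,n},\qquad n=\frac1{e^{1/t}-1},\qquad t=\frac{k_BT}{\hbar\omega_{LO}} .
$$

Feynman, Hellwarth, Iddings and Platzman (FHIP) [5] obtained $\tfrac32t\mu_K$. Sels and Brosens [6] truncated the equation of motion of the Wigner function and found $3\mu_K$, as Los' had done earlier [7]. The most accurate controlled result is that of Langreth and Kadanoff [8], whose expansion of the Kubo formula gives $\mu_K(1-\alpha/6)$. It remains the analytic benchmark for diagrammatic Monte Carlo [9]. The effective mass is now known through fourth order [10], but to our knowledge the mobility series has not been extended since 1964.

The term $-\alpha/6$ is entirely a mass correction, so the result of Ref. [8] is often written as $e/(2\alpha m^*\omega_{LO}n)$. Here we calculate the next order and find that this form fails there. The coefficient of $\alpha^2$ is $0.04215$, ten times what the mass alone would give.

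The picture of resonant scattering on thermal phonons goes back to Refs. [4,11]. Our treatment of the threshold follows Pitaevskii and its adaptation to the polaron [12]. The new step is the two-loop calculation. For completeness we also derive the leading temperature corrections. These were studied in Refs. [3,13], and we claim no priority for them.

Section II sets up the kinetic equation, and Section III reduces the relaxation rate to three threshold quantities. They are evaluated in Section IV, which contains the main result, Eq. (22). Section V concludes. Appendix A justifies the expansion at the threshold, Appendix B contains the integrals, and Appendix C compares with Refs. [5,6].

## II. Kinetic equation for a polaron in a dilute phonon gas

We use units $\hbar=\omega_{LO}=2m=1$. At total momentum $\mathbf P$ the Hamiltonian is [14]

$$
H_{\mathbf P}=(\mathbf P-\mathbf P_{\rm ph})^2+\int d^3k\,b^\dagger_{\mathbf k}b_{\mathbf k}+V,\qquad
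V=\int d^3k\,v_k(b_{\mathbf k}+b_{\mathbf k}^\dagger),\qquad v_k^2=\frac{\alpha}{2\pi^2k^2},
\tag{1}
$$

where $\mathbf P_{\rm ph}$ is the phonon momentum. For small $p$, let $\psi_{\mathbf p}$ be the real normalized ground state of $H_{\mathbf p}$. Its energy is $E(p)=E_0+p^2/2m^*+O(\alpha p^4)$.

The phonons have no dispersion, so a slow polaron scatters elastically on them: $\mathbf p+\mathbf k=\mathbf p'+\mathbf k'=\mathbf P$ with $p'=p$. The exact amplitude follows by the method of Chew and Low [15]. The commutation relations give

$$
H_{\mathbf p+\mathbf k}b^\dagger_{\mathbf k}=b^\dagger_{\mathbf k}(H_{\mathbf p}+1)+v_k,\qquad
b_{\mathbf k}\psi_{\mathbf p}=-v_k\,[H_{\mathbf p-\mathbf k}+1-E(p)]^{-1}\psi_{\mathbf p}.
$$

By the first relation, the scattering state at energy $z=E(p)+1+i0$ is $b^\dagger_{\mathbf k}\psi_{\mathbf p}-v_k(H_{\mathbf P}-z)^{-1}\psi_{\mathbf p}$, and the amplitude is its overlap with $v_{k'}\psi_{\mathbf p'}$. The second relation then yields

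$$
\mathcal T=-v_kv_{k'}\Big\langle\psi_{\mathbf p'}\Big|\frac1{H_{\mathbf P}-z}+\frac1{H_{\mathbf p-\mathbf k'}+1-E(p)}\Big|\psi_{\mathbf p}\Big\rangle .
\tag{2}
$$

We take one result from transport theory. To leading order in the density of scatterers, the Kubo formula reduces to a Boltzmann equation containing the exact two-body amplitude. See Ref. [16] for impurities and Ref. [8] for the polaron. In a field $\boldsymbol{\mathcal E}$ this equation reads

$$
\begin{aligned}
(\partial_\tau+e\boldsymbol{\mathcal E}\cdot\nabla_{\mathbf p})f(\mathbf p)&=\int d^3p'\,W\,[f(\mathbf p')-f(\mathbf p)],\\
W&=2\pi n\,\delta\big(E(p)-E(p')\big)\int d^3P\,|\mathcal T|^2 ,
\end{aligned}
\tag{3}
$$

with $\tau$ the time. Simultaneous collisions with two thermal phonons, and polarons far from the band bottom, give corrections that are exponentially small in $1/t$. They do not affect an expansion in powers of $\alpha$ and $\sqrt t$.

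Equation (3) conserves particle number. Its kernel depends only on $p$ and on the angle $\theta$ between $\mathbf p$ and $\mathbf p'$. Linearized about the Gibbs distribution, it is therefore solved exactly by $\delta f\propto\boldsymbol{\mathcal E}\cdot\nabla E$ times a function of $p$. The static solution gives

$$
\mu=\frac{\sigma_{DC}}e=\frac e{3t}\Big\langle\frac{|\nabla E|^2}{\Gamma(p)}\Big\rangle,\qquad
\Gamma=\Gamma_{\rm out}-\Gamma_{\rm in}=\int d^3p'\,W\,(1-\cos\theta),
\tag{4}
$$

where the brackets denote the Gibbs average. The second term of Eq. (2) is real, so the optical theorem gives

$$
\Gamma_{\rm out}=2n\,{\rm Im}\int d^3P\;v^2_{|\mathbf P-\mathbf p|}\,\langle\psi_{\mathbf p}|(H_{\mathbf P}-z)^{-1}|\psi_{\mathbf p}\rangle .
\tag{5}
$$

## III. Relaxation rate at weak coupling and low temperature

The amplitude cannot be expanded in $\alpha$ at fixed real $P$, because it has a resonance near $P=1$. To isolate the resonance, let $R$ be the resolvent of $H_{\mathbf P}$ restricted to states with at least one phonon, and define

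$$
\Phi_{\mathbf P}=(1-RV)|0\rangle,\qquad
\Delta=P^2-z-\langle0|VRV|0\rangle,\qquad
u_{\mathbf p}=\langle\psi_{\mathbf p}|\Phi_{\mathbf P}\rangle .
$$

Block inversion gives the exact identity

$$
\langle\psi_{\mathbf p'}|(H_{\mathbf P}-z)^{-1}|\psi_{\mathbf p}\rangle=\frac{u_{\mathbf p'}u_{\mathbf p}}{\Delta}+\langle\psi_{\mathbf p'}|R|\psi_{\mathbf p}\rangle .
\tag{6}
$$

We write $z=E_0+1-\kappa^2$, so that $\kappa=-ip\,[1+O(\alpha)]$. We also use the abbreviation and the basic integral

$$
\int_{\mathbf k}\equiv\int\frac{d^3k}{2\pi^2k^2},\qquad
\int\frac{d^3k/2\pi^2}{(k^2+a^2)\,[(\mathbf k+\mathbf P)^2+a'^2]}=\frac1P\arctan\frac P{a+a'}=\int_{a+a'}^\infty\frac{dx}{P^2+x^2}.
\tag{7}
$$

With $E_0=-\alpha+O(\alpha^2)$ one finds

$$
\Delta=P^2-1+\kappa^2+\alpha\Big(1-\frac1P\arctan\frac P\kappa\Big)+O(\alpha^2).
\tag{8}
$$

Near $P=1$ we have ${\rm Im}\,\Delta\simeq-\alpha p$. Thus $\Delta$ has a simple zero at a distance $\alpha p/2$ above the real $P$ axis.

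Appendix A shows that, in every order of $\alpha$, the quantities $\Delta$, $u_{\mathbf p}$ and the last term of Eq. (6) are analytic in $\mathbf p$, $\mathbf p'$ and $\kappa$ near zero, and in $P$ near one. After the angular integration in Eq. (5), we can therefore pass below $P=1$ along a fixed semicircle. There $\Delta$ stays away from zero, and the expansions in $\alpha$ and $p$ are regular. Hence

$$
\frac{\Gamma_{\rm out}}{2\alpha n}=\gamma_0(p)+\alpha\gamma_1(p)+\alpha^2\gamma_2(p)+O(\alpha^3).
\tag{9}
$$

At $p=0$ the integrand is real on the real axis, and only the pole contributes to the imaginary part. Let $P_c$ be the zero of $\Delta$ at $\kappa=0$; it is the end point of the polaron band. Put $Z=\langle0|\psi_0\rangle^2$ and $u_0=\sqrt Z\,\Lambda(P)$. Since $d^3P\,v_P^2$ becomes $(2\alpha/\pi)\,dP$, the residue gives

$$
\frac{\Gamma_{\rm out}(0)}{2\alpha n}=\frac{2Z\,\Lambda(P_c)^2}{\Delta'(P_c)} .
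\tag{10}
$$

This is evaluated in Section IV. We first obtain the dependence on $p$. In lowest order, Eq. (7) gives

$$
\gamma_0=\frac{\operatorname{arcsinh}p}{p}=1-\frac{p^2}6+O(p^4).
$$

In $\gamma_1$, terms linear in the vector $\mathbf p$ vanish on angular integration. A term linear in $p$ can therefore arise only through $\kappa$, in a one-phonon denominator. The first-order part of Eq. (6) containing such a denominator is

$$
\alpha\int_{\mathbf k}\frac{1}{(\mathbf P+\mathbf k)^2+\kappa^2}\Big[\frac1{P^2-1-i0}+\frac1{k^2+1}\Big]^2 .
$$

Its term linear in $\kappa$ comes from $\mathbf k=-\mathbf P$, by Eq. (A1). After the $P$ integration it contributes to $\gamma_1$ the imaginary part of

$$
-\frac{8\kappa}\pi\int_0^\infty\frac{P^2\,dP}{(P^4-1-i0)^2}=\frac{1+i}2\,\kappa .
$$

Here we continued $\int_0^\infty P^2(P^4+c)^{-2}dP=\pi c^{-5/4}/(8\sqrt2)$ to $c=e^{-i\pi}$. Setting $\kappa=-ip$ gives

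$$
\gamma_1(p)=\gamma_1(0)-p/2+O(p^2).
$$

It remains to find the in-scattering. Near the resonance $\mathcal T=-\mathcal N/\Delta$, with $\mathcal N$ analytic in $\mathbf p$ and $\mathbf p'$. A nonzero $\cos\theta$ moment of $|\mathcal N|^2$ requires one power of each vector. At the resonance $\mathcal N=v_kv_{k'}[1+O(\alpha)]$, so the relevant angular dependence is

$$
|\mathcal N|^2\propto(1+2\hat{\mathbf P}\cdot\mathbf p)(1+2\hat{\mathbf P}\cdot\mathbf p').
$$

The average of $\cos\theta$ with this weight is $4p^2/9$. Momenta away from the resonance contribute $O(\alpha^2np)$ to the rate, and do so isotropically up to relative order $p$ (Appendix A). Therefore

$$
\frac{\Gamma_{\rm in}}{2\alpha n}=\frac49p^2+O(\alpha p^2,p^4).
\tag{11}
$$

## IV. Fröhlich polaron at two loops

We now evaluate Eq. (10) at $z=E_0+1$, with $E_0=-\alpha-\varepsilon_2\alpha^2+\dots$ Reversing the sign of the phonon momenta, the free denominators of $\Phi_{\mathbf P}$ and of $\psi_0$ are, respectively,

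$$
G_{\mathbf k}=\frac1{(\mathbf P+\mathbf k)^2},\quad
G_{\mathbf{kl}}=\frac1{(\mathbf P+\mathbf k+\mathbf l)^2+1};\qquad
D_{\mathbf k}=\frac1{k^2+1},\quad
D_{\mathbf{kl}}=\frac1{(\mathbf k+\mathbf l)^2+2}.
$$

To the required order, the one-phonon and two-phonon components of $\Phi_{\mathbf P}$ are

$$
\begin{aligned}
\Phi^{(1)}&=-v_kG_{\mathbf k}\Big[1+\alpha\,G_{\mathbf k}\Big(\int_{\mathbf l}G_{\mathbf{kl}}-1\Big)+\alpha\int_{\mathbf l}G_{\mathbf{kl}}G_{\mathbf l}\Big],\\
\Phi^{(2)}&=\frac{v_kv_l}{\sqrt2}\,G_{\mathbf{kl}}(G_{\mathbf k}+G_{\mathbf l}).
\end{aligned}
\tag{12}
$$

The term $-1$ comes from $E_0$ in the one-phonon denominator. It cancels the double pole at $\mathbf k=-\mathbf P$, which allows us to set $\kappa=0$ under the integrals. The components of $\psi_0/\sqrt Z$ follow from Eq. (12) on replacing $G$ by $D$. Consequently, through order $\alpha^2$,

$$
\begin{aligned}
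\Delta&=P^2-1+\alpha\Big(1-\frac\pi{2P}\Big)+\alpha^2[\varepsilon_2-s(P)],\\
\Lambda&=1+\frac\alpha P\arctan\frac1P+\alpha^2\lambda(P),\\
Z^{-1}&=1+\frac\alpha2+\alpha^2\nu .
\end{aligned}
\tag{13}
$$

The two-loop self-energy is

$$
s=\int_{\mathbf k}G_{\mathbf k}^2\Big(\int_{\mathbf l}G_{\mathbf{kl}}-1\Big)+\int_{\mathbf k}\int_{\mathbf l}G_{\mathbf k}G_{\mathbf{kl}}G_{\mathbf l}.
\tag{14}
$$

The two-loop vertex is $\lambda=L_1+L_2+L_3+L_4$, where

$$
\begin{aligned}
L_1&=\int_{\mathbf k}D_{\mathbf k}G_{\mathbf k}^2\Big(\int_{\mathbf l}G_{\mathbf{kl}}-1\Big),&
L_2&=\int_{\mathbf k}G_{\mathbf k}D_{\mathbf k}^2\Big(\int_{\mathbf l}D_{\mathbf{kl}}-1\Big),\\
L_3&=\int_{\mathbf k}\int_{\mathbf l}G_{\mathbf k}D_{\mathbf k}D_{\mathbf{kl}}D_{\mathbf l},&
L_4&=\int_{\mathbf k}\int_{\mathbf l}G_{\mathbf k}G_{\mathbf{kl}}\big[D_{\mathbf k}G_{\mathbf l}+D_{\mathbf{kl}}(D_{\mathbf k}+D_{\mathbf l})\big].
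\end{aligned}
\tag{15}
$$

We need $s$, $s'=ds/dP$ and $\lambda$ only at $P=1$. Appendix B gives

$$
\begin{aligned}
\varepsilon_2&=\ln\big(1+\tfrac34\sqrt2\big)-\tfrac12\sqrt2=0.015920,\\
\nu&=2\ln\big(1+\tfrac34\sqrt2\big)-\tfrac{13}8\sqrt2+1=0.147956,\\
s&=\tfrac5{12}\pi-\tfrac56\ln2-\tfrac16=0.564708,\\
s'&=2\ln2-\tfrac{13}{12}\pi=-2.017098,\\
\lambda&=0.665983 .
\end{aligned}
\tag{16}
$$

The exact form of $\lambda$ is Eq. (B10). Solving $\Delta=0$ gives $P_c=1+P_1\alpha+P_2\alpha^2+\dots$, with

$$
P_1=\frac\pi4-\frac12,\qquad
P_2=\frac12\Big(s-\varepsilon_2-P_1^2-\frac\pi2P_1\Big)=0.009517 .
\tag{17}
$$

Inserting this in Eq. (13), we obtain through order $\alpha^2$

$$
\begin{aligned}
\ln Z&=-\frac\alpha2-\Big(\nu-\frac18\Big)\alpha^2,\\
\ln\Lambda(P_c)&=\frac\pi4\alpha+\Big(\lambda-\frac{3\pi^2}{32}+\frac14\Big)\alpha^2,\\
\ln\frac{\Delta'(P_c)}2&=\frac{\pi-1}2\alpha+\Big(P_2-\pi P_1-\frac18-\frac{s'}2\Big)\alpha^2 .
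\end{aligned}
\tag{18}
$$

The three coefficients of $\alpha^2$ are $-0.022956$, $-0.009292$ and $-0.003539$.

In the combination (10) the terms of order $\alpha$ cancel, so $\gamma_1(0)=0$. This is the result of Langreth and Kadanoff. The terms of order $\alpha^2$ do not cancel, and leave

$$
g\equiv\gamma_2(0)=2\lambda-\nu-P_2+\frac{s'}2+\frac{\pi^2}{16}-\frac\pi2+\frac34=-0.03800 .
\tag{19}
$$

Together with Section III, this gives the transport rate

$$
\Gamma(p)=2\alpha n\Big[1+g\alpha^2-\frac{\alpha p}2-\frac{11}{18}p^2+O(\alpha^3,\alpha^2p,\alpha p^2,p^4)\Big].
\tag{20}
$$

In Eq. (4) the weight is $p^4e^{-p^2/t}dp$ to leading order. The means of $p$ and $p^2$ with this weight are $\frac83\sqrt{t/\pi}$ and $\frac52t$. The prefactor is $\langle|\nabla E|^2\rangle/3t=1/m^*+O(\alpha t)$, and the mass is known [10,17]:

$$
\begin{gathered}
\frac{m^*}m=1+\frac\alpha6+m_2\alpha^2+\dots,\\
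m_2=\frac43\ln(1+\sqrt2)-\frac23\ln2-\frac{5\sqrt2}8+\frac7{36}=0.023628 .
\end{gathered}
\tag{21}
$$

In ordinary units, the mobility through second order in $\alpha$ and $\sqrt t$ is therefore

$$
\boxed{\;\mu=\frac{e}{2\alpha m\omega_{LO}n}\Big[1-\frac\alpha6+c_2\alpha^2+\frac{4\alpha\sqrt t}{3\sqrt\pi}+\frac{55}{36}t+O(\alpha^3,\alpha^2\sqrt t,\alpha t,t^2)\Big]\;}
\tag{22}
$$

with

$$
c_2=\frac1{36}-m_2-g=0.04215 .
\tag{23}
$$

The expression $e/(2\alpha m^*\omega_{LO}n)$ would give $c_2=1/36-m_2=0.00415$. Nine tenths of the true coefficient thus comes from the collision itself. At $\alpha=1$ and $t\to0$, the new term raises $\mu/\mu_K$ from $0.833$ to $0.875$.

Several parts of the calculation can be compared with published results. The first-order cancellation agrees with Ref. [8], and $\varepsilon_2$ is the known second-order energy [17]. At $\alpha=1$, Eq. (17) places the end point at $1.831\sqrt{m\hbar\omega_{LO}}$. First order gives $1.818$ in these units, and diagrammatic Monte Carlo gives about $1.83$ [18]. We know of no published values with which to compare $s'$ and $\lambda$.

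## V. Conclusion

We have extended the low temperature mobility of the Fröhlich polaron to next-to-next-to-leading order in the coupling. The relaxation rate $2\alpha\omega_{LO}n$ has no correction of relative order $\alpha$, but it is reduced by the fraction $0.03800\,\alpha^2$. Replacing the band mass by the polaron mass in Kadanoff's formula is therefore correct only through first order. The calculation retains in-scattering and conserves particle number, and its leading term is $\mu_K$ rather than $3\mu_K$.

The derivation rests on the standard low-density kinetic equation (3). The remainders in Eq. (22) denote orders of perturbation theory, not rigorous error bounds. The next coefficient would require the threshold quantities at three loops.

## Appendix A: Expansion at the threshold

Expand $R$ in $V$ at $z=E_0+1-\kappa^2$. No intermediate state is free of phonons, and states with two or more phonons have denominators bounded away from zero. Small denominators occur only in one-phonon states whose electron momentum $\mathbf q$ is close to zero.

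In such a state, sum all insertions during which the phonon is a spectator. The result is the exact electron propagator at energy $z-1$. Near $q=0$ it is an analytic function divided by $E(q)-E_0+\kappa^2$. Successive propagators of this kind are joined by kernels $v_{|\mathbf P-\mathbf q|}v_{|\mathbf P-\mathbf q'|}U$. Here $U$ involves only states with at least two phonons, and is analytic in $\mathbf q$, $\mathbf q'$ and $z$.

For $P\ne0$ the vertices are analytic at $q=0$. Change the radial variable so that $E(q)-E_0$ becomes $q^2$. Each integration then has the form

$$
\int\frac{d^3q}{2\pi^2}\frac{F(\mathbf q)}{q^2+\kappa^2}=\int\frac{d^3q}{2\pi^2}\frac{F(\mathbf q)}{q^2}-\kappa F(0)+O(\kappa^2),
\tag{A1}
$$

with $F$ analytic near the origin. The angular average of $F$ is analytic in $q^2$. Subtracting its value at $q^2=-\kappa^2$ inside a small ball leaves an integral analytic in $\kappa^2$, and the subtracted term is elementary. This proves Eq. (A1) and shows that its left side is analytic in $\kappa$.

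The states $\psi_{\mathbf p}$ are analytic in $\mathbf p$ because the ground state is isolated. Rescaling all momenta by $P$ moves the dependence on $P$ into the constants in the denominators, which gives analyticity near $P=1$.

Two regions remain. For $P>3/2$, the external vertices make $\mathcal T=O(\alpha/P^2)$, which is square integrable.

For $P<1/2$, individual diagrams contain singular factors $1/k$. They are removed by the shift $b_{\mathbf k}\to b_{\mathbf k}-v_k\chi(k)$ [14], with $\chi$ a smooth cutoff equal to one for $k<1$. The shift is unitary because $v_k$ is square integrable at the origin. It changes $b^\dagger_{\mathbf k}\psi_{\mathbf p}$ only by a normalizable vector, so the on-shell amplitude is unchanged. The long-wavelength vertices are now proportional to $\mathbf kv_k$, which is bounded, and the zero-phonon denominator $P^2-1$ does not vanish. In each order, $\mathcal T$ is therefore bounded and varies with $\mathbf p$ and $\mathbf p'$ on the scale $P$. There is no further resonance, in accordance with the absence of excited bands at weak coupling [19].

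The final-state phase space in Eq. (3) is proportional to $p$. Both regions thus contribute $O(\alpha^2np)$ to $\Gamma_{\rm out}$. In both, the integrated anisotropy is of relative order $p$, so they contribute $O(\alpha^2np^2)$ to $\Gamma_{\rm in}$.

## Appendix B: Two-loop integrals

We write $r=\sqrt2-1$ and $\ell=\ln(1+\sqrt2)$, and use

$$
{\rm Ti}_2(x)=\int_0^x\frac{\arctan y}y\,dy=\sum_{j\ge0}\frac{(-1)^jx^{2j+1}}{(2j+1)^2},
$$

where the series holds for $|x|\le1$.

**Ground state.** At $P=0$ put $a_1=\sqrt{1-z}$ and $a_2=\sqrt{2-z}$. The inner integrations follow from Eq. (7), and the outer ones from

$$
\int_{\mathbf k}\frac1{(k^2+a^2)(k^2+x^2)}=\frac1{ax(a+x)} .
$$

The crossed and the nested diagram are, respectively,

$$
\frac1{a_1^4}\ln\frac{(a_1+a_2)^2}{a_2(2a_1+a_2)},\qquad
\frac1{a_1^4}\ln\frac{a_1+a_2}{a_2}-\frac1{2a_1^3(a_1+a_2)} .
\tag{B1}
$$

Call their sum $h(z)$, so that $\langle0|VRV|0\rangle=\alpha/a_1+\alpha^2h(z)$. The conditions $\Delta=0$ and $Z^{-1}=-\partial_z\Delta$ at $z=E_0$ give $\varepsilon_2=h(0)-\frac12$ and $\nu=h'(0)-\frac34$. These are the values in Eq. (16).

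**Terms with a one-loop insertion.** With $q=|\mathbf P+\mathbf k|$, Eq. (7) gives

$$
G_{\mathbf k}^2\Big(\int_{\mathbf l}G_{\mathbf{kl}}-1\Big)=-\int_1^\infty\frac{dx}{x^4}\Big(\frac1{q^2}-\frac1{q^2+x^2}\Big).
$$

The first term of Eq. (14) is thus $s_a(P)=-P^{-1}\int_1^\infty x^{-4}\arctan(x/P)\,dx$, and

$$
s_a(1)=\frac{\ln2}6-\frac\pi{12}-\frac16,\qquad
s_a'(1)=\frac\pi{12}+\frac23-\frac23\ln2 .
\tag{B2}
$$

Using also $D_{\mathbf k}/k^2=k^{-2}-(k^2+1)^{-1}$, we find at $P=1$

$$
\begin{aligned}
L_1&=-\int_1^\infty\frac{dx}{x^4}\Big(\arctan x+\arctan\frac1{x+1}-\frac\pi4\Big)\\
&=\frac{\ln2}6+\frac{\ln5}{24}-\frac14-\frac14\arctan\frac12=-0.183327 .
\end{aligned}
\tag{B3}
$$

For $L_2$ and $L_3$, note that $\int_{\mathbf l}D_{\mathbf{kl}}$ and $\int_{\mathbf l}D_{\mathbf{kl}}D_{\mathbf l}$ are the integrals of $(k^2+x^2)^{-1}$ over $x>\sqrt2$ and over $\sqrt2<x<\sqrt2+1$, respectively. Define

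$$
\phi(x)=\int_{\mathbf k}\frac{G_{\mathbf k}D_{\mathbf k}}{k^2+x^2}=\frac{\pi/4-x^{-2}\arctan x}{x^2-1},\qquad \phi(1)=\frac{\pi-1}4 .
$$

The remaining integrals are done with $w=(x-1)/(x+1)$, for which $\arctan x=\frac\pi4+\arctan w$ and $dx/(x^2-1)=dw/2w$:

$$
\begin{aligned}
L_2&=\int_{\sqrt2}^\infty\frac{\phi(1)-\phi(x)}{x^2-1}\,dx-\phi(1)\\
&=\frac{1-\pi-\ell}4-\frac{\sqrt2\pi}8+\sqrt2\arctan\sqrt2+\frac58\ln3-\frac12\ln2-\frac34\big[{\rm Ti}_2(1)-{\rm Ti}_2(r^2)\big]\\
&=-0.178732,\\[1ex]
L_3&=\int_{\sqrt2}^{\sqrt2+1}\phi(x)\,dx\\
&=\frac{\arctan\sqrt2}{\sqrt2}-\frac{3\pi r}8+\frac\ell2+\frac12\ln3-\frac54\ln2-\frac12\big[{\rm Ti}_2(r)-{\rm Ti}_2(r^2)\big]\\
&=0.193212 .
\end{aligned}
\tag{B4}
$$

**Crossed terms.** These are cases of the integral

$$
I(a_1,a_2;a_3,a_4;a)=\int\frac{d^3k\,d^3k'/(2\pi^2)^2}{(k^2+a_1^2)[(\mathbf k+\mathbf P)^2+a_2^2]\,(k'^2+a_3^2)[(\mathbf k'+\mathbf P)^2+a_4^2]\,[(\mathbf k-\mathbf k')^2+a^2]}
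$$

at $P=1$. Three-dimensional integrals of this type were studied in Ref. [20]; we evaluate the required ones directly. Put $\mathbf k'=-\mathbf P-\mathbf l$ in the terms containing $G_{\mathbf l}$, and $\mathbf k'=\mathbf k+\mathbf l$ in the others. After partial fractions, the second term of Eq. (14) equals $I_1$, and

$$
L_4=(I_1-I_2)+(I_3-I_4)+(I_3-I_5),
\tag{B5}
$$

where

$$
\begin{gathered}
I_1=I(0,0;0,0;1),\qquad I_2=I(1,0;0,0;1),\qquad I_3=I(0,0;\sqrt2,1;0),\\
I_4=I(1,0;\sqrt2,1;0),\qquad I_5=I(0,0;\sqrt2,1;1).
\end{gathered}
$$

Combine the first two denominators with a Feynman parameter $u$. This gives $[(\mathbf k+u\mathbf P)^2+M^2]^{-2}$, with $M^2=u(1-u)+(1-u)a_1^2+ua_2^2$. Do the same for the next two. Both momentum integrals then follow by differentiating Eq. (7):

$$
I=\frac14\int_0^1\frac{du}M\int_0^1\frac{du'}{M'}\,\frac1{(u-u')^2+(M+M'+a)^2}
=\frac14\iint\frac{d\theta\,d\theta'}{|\zeta+ia-\bar\zeta'|^2}.
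\tag{B6}
$$

Here $\zeta=u+iM$ runs along a circular arc, and $|du|/M=d\theta$ is its angle element. The arcs are:

| Pair of constants | $\zeta$ | Range of $\theta$ |
|---|---|---|
| $(0,0)$ | $\frac12(1+e^{i\theta})$ | $(0,\pi)$ |
| $(1,0)$ | $e^{i\theta}$ | $(0,\pi/2)$ |
| $(\sqrt2,1)$ | $\sqrt2\,e^{i\theta}$ | $(\pi/4,\pi/2)$ |

The integral over a $(0,0)$ arc is elementary in the variable $\tan(\theta'/2)$. Writing $\zeta+ia=x+iy$ on the other arc, we obtain

$$
I=\frac12\int\frac{d\theta}Y\arctan\frac Yy,\qquad Y=x^2+y^2-x .
\tag{B7}
$$

For $I_1$ we keep $a$ general, because at arbitrary $P$ the crossed self-energy is $s_b(P)=P^{-4}I_1(a=1/P)$. Equation (B7) gives

$$
aI_1(a)=\int_0^{\pi/2}\frac{\Theta\,d\theta}{a+\sin\theta},\qquad
\Theta=\arctan\frac{2a(a+\sin\theta)}{2a+\sin\theta}.
$$

Substitute $\xi=\tan(\pi/4-\theta/2)$, so that $1+\sin\theta=2/(1+\xi^2)$ and $|d\theta|/(1+\sin\theta)=d\xi$. At $a=1$,

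$$
\Theta=\sum_\pm\arctan\frac{1\pm\xi}2,\qquad
\partial_a\Theta=2-\sum_\pm\frac4{(1\pm\xi)^2+4}.
$$

It follows that

$$
\begin{aligned}
I_1&=\int_0^1\Theta\,d\xi=\frac\pi2-\ln2=0.877649,\\
\partial_a(aI_1)&=\int_0^1\Big(\partial_a\Theta-\frac{1+\xi^2}2\Theta\Big)d\xi=\frac{2-\pi+\ln2}3 .
\end{aligned}
\tag{B8}
$$

Hence $s_b'(1)=-3I_1-\partial_a(aI_1)=\frac83\ln2-\frac76\pi-\frac23$. Adding Eq. (B2) gives $s$ and $s'$ in Eq. (16).

The other four integrals are reduced as follows.

- For $I_2$, use $X=Y/y$ as the variable. Then $d\theta/Y=dX/X$, with $1<X<2$.
- For $I_5$, the same variable gives $d\theta/Y=dX/[X(X-1)]$, with $2<X<1+\sqrt2$.
- For $I_3$, set $\tan(\varphi/2)=(1+\sqrt2)\tan(\theta/2)$. This gives $I_3=2^{-3/2}\int_{\pi/2}^{3\pi/4}\operatorname{arccot}(\sin\varphi)\,d\varphi$. Then use $\arctan(\cos\varphi')=2\,{\rm Re}\arctan(re^{i\varphi'})$ with $\varphi'=\varphi-\pi/2$.
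- For $I_4$, the integrand in Eq. (B6) is $[3-2\sqrt2\cos(\theta+\theta')]^{-1}=1+2\sum_{j\ge1}2^{-j/2}\cos j(\theta+\theta')$.

The results are

$$
\begin{aligned}
I_2&=\tfrac12\big[{\rm Ti}_2(\tfrac12)+\tfrac\pi2\ln2-{\rm Ti}_2(1)\big]=0.330025,\\
I_3&=\frac{\pi^2}{16\sqrt2}-\frac1{\sqrt2}\sum_{j\ge0}\frac{(-1)^jr^{2j+1}}{(2j+1)^2}\sin\frac{(2j+1)\pi}4=0.233241,\\
I_4&=\frac{\pi^2}{32}+\frac12\sum_{j\ge1}\frac{2^{-j/2}}{j^2}\Big(\cos\frac{j\pi}2+\cos\frac{3j\pi}4-\cos\frac{j\pi}4-\cos j\pi\Big)=0.088914,\\
I_5&=\frac\pi4\ln(4-2\sqrt2)-\frac12\int_r^{1/2}\frac{\arctan x}{1-x}\,dx=0.090361 .
\end{aligned}
\tag{B9}
$$

Altogether,

$$
\lambda=L_1+L_2+L_3+I_1-I_2+2I_3-I_4-I_5=0.665983 .
\tag{B10}
$$

## Appendix C: The truncated and FHIP results

In lowest order, the collision of Section III is an absorption followed by an emission. A slow electron absorbs a phonon at the rate $2\alpha n$. It arrives on the sphere $P\simeq1$ with weight $1+2\mathbf P\cdot\mathbf p$, so its mean momentum afterwards is $\frac23\mathbf p$. Absorption alone therefore removes momentum at the rate $\frac23\alpha n\,\mathbf p$. This is exactly the rate found in Ref. [6], where the distribution is concentrated at small momenta and the emission term is dropped.

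That term cannot be dropped. The population above the threshold is only of relative order $n/p$, but it emits at the rate $2\alpha p$. In a stationary state the downward flux equals the upward flux. After the emission the mean momentum is $\frac49p^2\,\mathbf p$, which is negligible at low temperature. Emission thus removes a further $\frac43\alpha n\,\mathbf p$, and the two steps add up to Kadanoff's $2\alpha n\,\mathbf p$.

The FHIP value is obtained if one instead imposes a displaced Maxwellian at all energies. Each absorption or emission transfers unit momentum, so the friction coefficient becomes $2\alpha n/3t$ and the mobility $\frac32t\mu_K$. This distribution gives the electrons above the threshold a mean momentum that is too large by a factor of order $1/t$.

## References

[1] H. Fröhlich, Adv. Phys. **3**, 325 (1954).

[2] A. S. Alexandrov and J. T. Devreese, *Advances in Polaron Physics* (Springer, 2010); J. T. Devreese, arXiv:1611.06122, Appendix D.

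[3] D. J. Howarth and E. H. Sondheimer, Proc. R. Soc. A **219**, 53 (1953).

[4] L. P. Kadanoff, Phys. Rev. **130**, 1364 (1963).

[5] R. P. Feynman, R. W. Hellwarth, C. K. Iddings and P. M. Platzman, Phys. Rev. **127**, 1004 (1962).

[6] D. Sels and F. Brosens, arXiv:1310.3041.

[7] V. F. Los', Theor. Math. Phys. **60**, 703 (1984).

[8] D. C. Langreth and L. P. Kadanoff, Phys. Rev. **133**, A1070 (1964); D. C. Langreth, *Theory of polaron mobility*, Ph.D. thesis, University of Illinois (1964).

[9] A. S. Mishchenko, L. Pollet, N. V. Prokof'ev, A. Kumar, D. L. Maslov and N. Nagaosa, Phys. Rev. Lett. **123**, 076601 (2019).

[10] S. Das Sarma, arXiv:2610.10030.

[11] F. E. Low and D. Pines, Phys. Rev. **98**, 414 (1955); T. D. Schultz, Phys. Rev. **116**, 526 (1959).

[12] L. P. Pitaevskii, Zh. Eksp. Teor. Fiz. **36**, 1168 (1959); G. Whitfield and R. Puff, Phys. Rev. **139**, A338 (1965); D. M. Larsen, Phys. Rev. **144**, 697 (1966).

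[13] D. C. Langreth, Phys. Rev. **159**, 717 (1967).

[14] T. D. Lee, F. E. Low and D. Pines, Phys. Rev. **90**, 297 (1953).

[15] G. F. Chew and F. E. Low, Phys. Rev. **101**, 1570 (1956).

[16] J. M. Luttinger and W. Kohn, Phys. Rev. **109**, 1892 (1958).

[17] G. Höhler and A. Müllensiefen, Z. Phys. **157**, 159 (1959); J. Röseler, Phys. Status Solidi **25**, 311 (1968).

[18] A. S. Mishchenko, N. V. Prokof'ev, A. Sakamoto and B. V. Svistunov, Phys. Rev. B **62**, 6317 (2000); T. Hahn, S. Klimin, J. Tempere, J. T. Devreese and C. Franchini, Phys. Rev. B **97**, 134305 (2018).

[19] D. Mitrouskas, arXiv:2611.09586.

[20] A. K. Rajantie, Nucl. Phys. B **480**, 729 (1996).
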